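\documentclass[11pt]{article}
\usepackage{amsmath}
\def\msb{\overline{\rm MS}}
\def\ep{\epsilon}
\def\Res{\mathop{\rm Res}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Heavy Quark Matching and Quark to Gluon Splitting\\ to All Orders at Small $x$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I resum the small $x$ logarithms in three ingredients of the variable flavour number scheme: the gluonic matching functions $A_{gg}$ and $A_{gq}$, and the next-to-leading logarithmic part of the splitting function $P_{gq}$. The results are explicit $\msb$ formulae for all terms $\alpha_s(\alpha_s/N)^n$. They reproduce the small $x$ limits of the three-loop matching functions and of the four-loop $P_{gq}$, and they predict these terms at every higher order.
\end{abstract}

\section*{Introduction}

In his 1997 review of structure functions, Roberts \cite{rgr} discussed two theoretical problems. One was to carry the parton distribution functions (pdf's) consistently through a heavy quark threshold \cite{acot,mrrs}. The central object there is the matrix $A$ in
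\be
f^{(n_f+1)}=A\,f^{(n_f)},
\ee
whose inverse converts fixed flavour coefficient functions into variable flavour ones. The other problem was the resummation of $\ln(1/x)$. The two were treated separately, although the HERA data at the smallest $x$ lie close to the charm threshold.

Both subjects have advanced a long way. The matrix $A$, then known to two loops \cite{bmsn,bbk}, is now known to three \cite{agq,agg,vfns3}. The singlet splitting functions are known to three loops \cite{vmv} and, since this month, to four \cite{four}. Resummed variable flavour schemes have been constructed \cite{wt,hell}, in which the heavy quark entries $A_{Qg}$ and $A_{Qq}$ are summed to all orders. The anomalous dimensions $\gamma_{gg}$, $\gamma_{qg}$ and $\gamma_{qq}$ are known to next-to-leading logarithmic (NLL) accuracy \cite{ch,nlo,cc05}, and $\gamma_{qg}$ has recently been put in closed form \cite{bfs}.

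What is still missing? First, the gluon is itself discontinuous at threshold, by terms with as many logarithms as $A_{Qg}$. To my knowledge $A_{gg}$ and $A_{gq}$ have never been resummed. Secondly, the NLL part of $\gamma_{gq}$ is not known to all orders, and is replaced in practice by $(C_F/C_A)\gamma_{gg}$ \cite{bfs}. The four-loop calculation \cite{four} found that this Casimir scaling fails even at leading colour.

Here I obtain all three quantities. The result for $\gamma_{gq}$ is eq.~(\ref{gq}), and it completes the NLL singlet evolution matrix. The matching functions are given by eqs.~(\ref{App}) and (\ref{AQg})--(\ref{final}). I assume collinear factorisation and high-energy factorisation \cite{bfkl,cch,nlo}, as in the earlier resummations. All equations are understood as power series in the coupling.

\section*{The small $x$ framework}

Moments are taken with weight $x^N$, and $df/d\ln\mu^2=\gamma f$. I write
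\be
a=\frac{C_A\alpha_s}{\pi N},\qquad \tau=\frac{T_F\alpha_s}{\pi},\qquad
c=\frac{C_F}{C_A},\qquad \xi=1-2c,\qquad \theta=\alpha_s\frac{\partial}{\partial\alpha_s}.
\ee
Terms $a^n$ are leading logarithmic (LL) and terms $\alpha_sa^n$ are NLL. At LL we have $\gamma_{gg}=\gamma_{gq}/c=\gamma_s$, where
\be
a\chi(\gamma_s)=1,\qquad \chi(u)=2\psi(1)-\psi(u)-\psi(1-u).
\ee
Thus $\gamma_s=a+2\zeta_3a^4+2\zeta_5a^6+\dots$, and we shall also need
\be
S=\int_0^a\frac{da'}{a'}\,\gamma_s(a')=a+\tfrac12\zeta_3a^4+\tfrac13\zeta_5a^6+\dots
\ee
The quark entries begin at NLL. Catani and Hautmann \cite{ch} showed that $\gamma_{qq}=c(\gamma_{qg}-\frac23n_f\tau)$ and $\gamma_{qg}=n_f\hat\gamma_{qg}$, and determined the series
\be
\hat\gamma_{qg}=\tfrac23\tau\left[1+\tfrac53a+\tfrac{14}9a^2+\left(\tfrac{82}{81}+2\zeta_3\right)a^3
+\left(\tfrac{122}{243}+\tfrac{25}6\zeta_3\right)a^4+\dots\right].
\label{qg}
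\ee

It is convenient to use the quark singlet $\Sigma$ and the combination $f_+=g+c\Sigma$. In this basis any singlet matrix $O$ has entries
\be
\begin{aligned}
O_{++}&=O_{gg}+cO_{qg}, & O_{+\Sigma}&=O_{gq}-cO_{gg}+cO_{\Sigma\Sigma},\\
O_{\Sigma+}&=O_{qg}, & O_{\Sigma\Sigma}&=O_{qq}-cO_{qg}.
\end{aligned}
\label{basis}
\ee
At LL, $\gamma={\rm diag}(\gamma_s,0)$. At NLL, $\gamma_{\Sigma\Sigma}=-\frac23cn_f\tau$ is purely one-loop.

I work in $4+2\ep$ dimensions. The $\msb$ pdf's are $Z$ times the bare ones, with $dZ/d\ln\mu^2=\gamma Z$. At LL, $Z={\rm diag}(Z_0,1)$ with $Z_0=e^{S/\ep}$. Transverse integrals are written
$\int_l=e^{-\ep\gamma_E}\pi^{-1-\ep}\int d^{2+2\ep}l$, in units where $\mu=1$. For an isotropic integrand this is $r\int dl^2\,(l^2)^\ep$, with $r=e^{-\ep\gamma_E}/\Gamma(1+\ep)$.

A fast parton $j$ couples to two exchanged gluons through
$\Phi_j(q)=\langle\rho^a(q)\rho^a(-q)\rangle$, where $\rho^a$ is the colour charge density in its light-cone wave function. With $C_g=C_A$, $C_q=C_F$ and $l'=l-q$, the BFKL equation reads
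\be
\Phi_j(q)=C_j+a\int_l\frac{q^2}{2l^2l'^2}\left[\Phi_j(l)+\Phi_j(l')-\Phi_j(q)\right].
\label{bfkl}
\ee
The only integral required is $\int_l(l^2)^{\lambda-1}(l'^2)^{\nu-1}$, which at $q^2=1$ equals
\be
I(\lambda,\nu)=e^{-\ep\gamma_E}\frac{\Gamma(\ep+\lambda)\Gamma(\ep+\nu)\Gamma(1-\ep-\lambda-\nu)}
{\Gamma(1-\lambda)\Gamma(1-\nu)\Gamma(2\ep+\lambda+\nu)} .
\label{I}
\ee
The kernel turns $(l^2)^{\gamma-\ep}$ into $\chi_\ep(\gamma)(q^2)^\gamma$, where
$\chi_\ep(\gamma)=I(\gamma-\ep,0)-\frac12I(0,0)$. This function has residue $r$ at $\gamma=0$, is symmetric under $\gamma\to1-\gamma$, and tends to $\chi$ as $\ep\to0$. By the symmetry, the kernel acting to the left turns a weight $(q^2)^{\delta-\ep-1}$ into $\chi_\ep(-\delta)(l^2)^{\delta-1}$. So $n$ rungs attached to the parton, or to the weight $1/q^2$ which counts gluons, give respectively
\be
\phi_n=\prod_{i=1}^n\chi_\ep(i\ep),\qquad \bar\phi_n=\prod_{i=1}^n\chi_\ep(-i\ep).
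\ee
In particular $\Phi_j=C_j\sum_n\phi_na^n(q^2)^{n\ep}$ at LL.

\section*{Re-summed quark to gluon splitting}

The entry $\gamma_{+\Sigma}$ describes a target made of one quark minus $c$ gluons. The lowest order impact factor of this target vanishes, so we do not need the NLL kernel. We need only the part of the one-loop impact factors which is not proportional to $C_j$. The full impact factors were computed in refs.~\cite{if}, but this part is quickly derived.

\subsection*{Difference of impact factors}

Corrections in which the parton acts as a single eikonal charge are proportional to $C_j$ and drop out. These include self-energies of the exchanged gluons, the exchange of a third gluon (since $f^{abc}T^aT^bT^c\propto C_j$) and the choice of rapidity cut. What remains is the splitting $j\to1+2$.

Let $\Psi(z,k)$ be the splitting wave function, with $k$ the relative transverse momentum. If both charges act on the same daughter, $k$ is unchanged. Otherwise it is shifted by $\pm q$. Since the state is normalised and $(T_1+T_2)^2=C_j$,
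\be
\Phi_j-C_j=-T_1\!\cdot T_2\int dz\int_k|\Psi(z,k+q)-\Psi(z,k)|^2 .
\label{split}
\ee
For massless partons the spin-averaged product $\Psi^*(z,k')\Psi(z,k)$ is
$(\alpha_s/2\pi)P(z,\ep)\,k\cdot k'/k^2k'^2$. Each splitting therefore contributes
$(\alpha_s/2\pi)\phi_1(q^2)^\ep$ times $-2T_1\!\cdot T_2\int dz\,P$. With a soft cut $z_0$, this last factor is
\be
\begin{aligned}
q\to gq:&\quad C_AC_F\int dz\left[\frac{1+(1-z)^2}z+\ep z\right]=C_AC_F\left[2\ln\frac1{z_0}-\frac32+\frac\ep2\right],\\
g\to gg:&\quad C_A^2\int dz\left[\frac z{1-z}+\frac{1-z}z+z(1-z)\right]=C_A^2\left[2\ln\frac1{z_0}-\frac{11}6\right],\\
g\to q\bar q:&\quad -\xi C_An_fT_F\int dz\,p(z)=-\xi C_An_fT_F\left[1-\frac1{3(1+\ep)}\right],
\end{aligned}
\ee
where $p(z)=1-2z(1-z)/(1+\ep)$.

The cut cancels in $\Phi_q-c\Phi_g$, which is a multiple of the first rung $C_Aa\phi_1(q^2)^\ep$ of the gluon ladder. Adding further LL rungs gives, exactly in $\ep$,
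\be
\Phi_q-c\Phi_g=\kappa(\ep)\,(\Phi_g-C_A),\qquad
\kappa=\frac{cN}2\left[\frac13+\frac\ep2+\frac{\xi n_fT_F}{C_A}\left(1-\frac1{3(1+\ep)}\right)\right].
\label{kappa}
\ee

\subsection*{Collinear factorisation}

Take a hard cross section $\sigma_j$ with Born value $\delta_{jg}$. An example is photoproduction of an auxiliary heavy quark, kept only in the loop attached to the photon \cite{cch}. Its high-energy logarithms are linear in $\Phi_j$, so eq.~(\ref{kappa}) gives at NLL
\be
\sigma_q-c\sigma_g=\kappa\,\sigma_g+\mbox{terms of order $\alpha_s^0$ and $\alpha_s^1$}.
\ee
Collinear factorisation gives $\sigma_g=C_+Z_0$ at LL, and
$\sigma_q-c\sigma_g=C_+Z_{+\Sigma}+C_\Sigma Z_{\Sigma\Sigma}$. The coefficient functions are finite, with $C_+=1+{\cal O}(a)$ and $C_\Sigma=-c$ up to NLL terms. Also $Z_{\Sigma\Sigma}=1+\gamma_{\Sigma\Sigma}/\ep$ stops at one loop.

Define $W=Z_{+\Sigma}-\kappa Z_0$. Comparing the two expressions, $C_+W$ has no pole in $\ep$ at order $\alpha_s^2$ or beyond. At order $\alpha_s$ its pole has residue $\gamma_{+\Sigma}-\kappa(0)a$. This vanishes, because the one-loop splitting functions give
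$\gamma_{+\Sigma}=C_F\alpha_s/6\pi+c\,\xi n_f\tau/3$ at $N=0$. Hence $W$ is a power series in both $\ep$ and $S$, and $W=-\kappa$ at $S=0$.

Since $Z_{+\Sigma}$ is already NLL, the running of the coupling does not enter its evolution equation,
$\ep\theta Z_{+\Sigma}=\gamma_sZ_{+\Sigma}+\gamma_{+\Sigma}$. The term $\kappa Z_0$ solves the homogeneous equation, and $\theta=\gamma_s\partial_S$. With $H(S)=\gamma_{+\Sigma}/\gamma_s$ we obtain
\be
(1-\ep\,\partial_S)W=-H,\qquad\mbox{so that}\qquad W=-\sum_{k\ge0}\ep^k\partial_S^kH .
\ee
At $S=0$ this says $\kappa(\ep)=\sum_k\ep^kH^{(k)}(0)$. In the $\msb$ scheme $H$ does not depend on $\ep$. It is therefore obtained from $\kappa$ by the replacement $\ep^k\to S^k/k!$, under which $1/(1+\ep)\to e^{-S}$. Using eq.~(\ref{basis}), we have through NLL
\be
\boxed{\;\gamma_{gq}=c\,\gamma_{gg}+\frac23c^2n_f\tau+\frac{C_F\alpha_s}{2\pi}\,\frac{\gamma_s}a
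\left[\frac13+\frac S2+\frac{\xi n_fT_F}{C_A}\left(1-\frac{e^{-S}}3\right)\right].\;}
\label{gq}
\ee
The last term is $\gamma_{+\Sigma}$. Similar exponentials are known to occur in $\gamma_{qg}$ \cite{ch}.

\section*{Heavy quark matching at small $x$}

Now add a quark of mass $m$ and match at $\mu=m=1$. Other matching scales follow from
$dA/d\ln\mu^2=\gamma^{(n_f+1)}A-A\gamma^{(n_f)}$. Each quark loop costs a power of $\alpha_s$ at fixed $a$, so the NLL terms of $A$ come from one heavy loop in an otherwise LL ladder. The light quark entries are trivial at this accuracy \cite{hell}.

\subsection*{The massive loop in the kernel}

Quark loop corrections to the kernel have been studied for massless quarks \cite{bal,kw} and for massive ones \cite{cch,cam,dl}. For $\msb$ matching we need them exactly in both $m$ and $\ep$. I use the wave function method of refs.~\cite{lm,dl}.

In each unit of rapidity the charge $\rho^b(l)$ emits a soft colour octet with transverse momentum $l$. This is either a gluon or a $Q\bar Q$ pair, and to the order $\alpha_s\tau$ needed here its amplitude is linear in $\rho$. Let $(\alpha_s/\pi)v(l,l')$ be the matrix element of the soft charge between two such amplitudes, with the adjoint generator removed. The number density of soft states is then $(\alpha_s/\pi)n(l)\Phi(l)$, where $n(l)=v(l,l)$.

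Using $[\rho^a(k),\rho^b(k')]=if^{abc}\rho^c(k+k')$, the change in $\Phi(q)$ is $(C_A\alpha_s/\pi)\int_l$ of three terms:
\be
\begin{aligned}
\mbox{both charges fast:}&\quad n(l)\,[\Phi(l')-\Phi(q)],\\
\mbox{one fast and one soft:}&\quad -v(l,l')\,[\Phi(l)+\Phi(l')-\Phi(q)],\\
\mbox{both soft:}&\quad [\,n(l)-\xi\,U(l,q)/l^2\,]\,\Phi(l).
\end{aligned}
\label{three}
\ee
The first is the double commutator formed by real emission and the normalisation of the state. The second comes from the two orderings of $f^{abc}\rho^a\rho^b\rho^c$. The third is eq.~(\ref{split}) applied to the soft state, with $U$ given below.

The gluon amplitude is $[1+\Pi(l)]\,l^i/l^2$, where, with $\bar z=1-z$,
\be
\Pi(l)=-2\tau\int_0^1dz\,z\bar z\int_k\frac1D,\qquad D=k^2+m^2+z\bar z\,l^2,
\ee
is the bare vacuum polarisation. Thus $v_g=l\cdot l'\,[1+\Pi(l)+\Pi(l')]/l^2l'^2$.

The same transverse field $l^i/l^2$ creates a pair, with amplitude proportional to $\bar u\,l^i\gamma^iv/(l^2D)$. Let one member have fraction $z$ and momentum $p=zl-k$. The spin sum of the product of two such amplitudes is
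\be
\frac\tau2\,\frac{\cal N}{l^2l'^2DD'},\qquad
{\cal N}=tt'+(l\cdot l')(k\cdot k'+m^2)-(l\cdot k')(l'\cdot k),
\label{overlap}
\ee
where $t=(2z-1)\,l\cdot k+2z\bar z\,l^2$ and primes refer to the second amplitude. For $U$ both amplitudes have the same $l$, and $k'=k+q$. Averaging over the direction of $l$ gives
\be
U(l,q)=\frac\tau4\int_0^1dz\int_k\left[p(z)\left(\frac kD-\frac{k'}{D'}\right)^2
+(m^2+4z^2\bar z^2l^2)\left(\frac1D-\frac1{D'}\right)^2\right].
\ee

For the pair contribution to $v$, the spectator momentum $p$ is the same in both amplitudes. Put $E=l^2-2p\cdot l$ and $D_0=p^2+m^2$. Then $D=D_0+zE$ and $t=zE+l\cdot p$, so that
\be
{\cal N}=\tfrac12(Dl'^2+D'l^2)-\tfrac12D_0q^2-z\bar z\,EE' .
\ee
We need $\int dz\int_p{\cal N}/DD'$. Define $J(l)=\int dz\int_k1/D$. The first term gives $\frac12[l^2J(l)+l'^2J(l')]$.

In the other two terms, combine $D$ and $D'$ with a Feynman parameter $y$ and set $\bar E=yE+(1-y)E'$. Since $\int_0^1dz\,D_0/(D_0+z\bar E)^2=1/(D_0+\bar E)$, the second term gives $-\frac12q^2J(q)$. With $x_1=zy$ and $x_2=z(1-y)$, the third is
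\be
\int_p\int dx_1dx_2\,(1-x_1-x_2)\,\partial_1\partial_2\ln(D_0+x_1E+x_2E')=L(q)-L(l)-L(l').
\ee
Here two integrations by parts have left only the three edges of the triangle $x_1+x_2\le1$, and
\be
L(l)=\int_0^1dz\int_k\ln\frac D{k^2+m^2}=l^2\left[\frac12J(l)+\frac{\Pi(l)}\tau\right]
\ee
by one more integration by parts in $z$. The functions $J$ cancel, leaving
\be
v_{Q\bar Q}=-\frac{l^2\Pi(l)+l'^2\Pi(l')-q^2\Pi(q)}{2l^2l'^2},\qquad n_{Q\bar Q}=-\frac{\Pi(l)}{l^2}.
\ee

We insert $v=v_g+v_{Q\bar Q}$ in eq.~(\ref{three}) and symmetrise in $l$ and $l'$. We also add the splitting (\ref{split}) of an incoming gluon into $Q\bar Q$. The result is
\be
\begin{aligned}
\Phi_j(q)=C_j&+a\int_l\frac{q^2\,[1+\Pi(l)+\Pi(l')-\Pi(q)]}{2l^2l'^2}\,[\Phi_j(l)+\Phi_j(l')-\Phi_j(q)]\\
&-\xi\left[C_A\delta_{jg}U(0,q)+a\int_l\frac{U(l,q)}{l^2}\,\Phi_j(l)\right].
\end{aligned}
\label{kernel}
\ee
The first line is the `triumvirate' of couplings conjectured by Braun and by Levin, and derived for massless quarks in ref.~\cite{kw}. We see that it holds for any mass and dimension.

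\subsection*{Bare matrix elements}

The bare matrix elements count gluons, and heavy quarks plus antiquarks:
\be
\begin{aligned}
\hat A_{gj}&=\delta_{jg}[1+\Pi(0)]+\frac a{C_A}\int_l\frac{1+2\Pi(l)}{l^2}\,\Phi_j(l),\\
\hat A_{Qj}&=-2\delta_{jg}\Pi(0)-\frac{2a}{C_A}\int_l\frac{\Pi(l)}{l^2}\,\Phi_j(l).
\end{aligned}
\label{bare}
\ee
Integrals without a heavy loop have no scale and vanish. The others are Mellin transforms, with measures $dl^2(l^2)^{\gamma-1}$ and $dq^2(q^2)^{\delta-1}$, defined by analytic continuation. For $\Pi$ we find
\be
\tilde\Pi(\gamma)=-2\tau e^{-\ep\gamma_E}B(2-\gamma,2-\gamma)\,\Gamma(\gamma)\Gamma(-\gamma-\ep).
\ee
For $U$, put $\Delta=1+z\bar zl^2$. With one Feynman parameter, the $k$ and $q$ integrals give
\[
-\frac\tau2e^{-\ep\gamma_E}B(1-\delta,1-\delta)\Gamma(\delta)\Gamma(-\delta-\ep)\int_0^1dz\,\Delta^{\delta+\ep}
\left[(1+\ep-\delta)p(z)-(\delta+\ep)\frac{1+4z^2\bar z^2l^2}\Delta\right].
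\]
The $l$ and $z$ integrals are Beta functions, and
\be
\begin{aligned}
\tilde U(\gamma,\delta)={}&-\frac\tau2e^{-\ep\gamma_E}B(1-\gamma,1-\gamma)B(1-\delta,1-\delta)\,\Gamma(\gamma)\Gamma(\delta)\Gamma(-\gamma-\delta-\ep)\\
&\times\left[\frac{1-\gamma}{3-2\gamma}\left(2+\frac\delta{1+\ep}\right)-2\delta\right].
\end{aligned}
\ee
Let $V=\gamma\delta\,\tilde U$. Then $V(\gamma,0)=\gamma\tilde\Pi(\gamma)$, $V(0,0)=\Pi(0)$, and $V(0,\delta)/\delta$ is the transform of $U(0,q)$.

Define $F_0=\bar F_0=1$ and, for $n\ge1$, $F_n=r\phi_{n-1}/(n\ep)$ and $\bar F_n=-r\bar\phi_{n-1}/(n\ep)$. Iterating eq.~(\ref{kernel}) in eq.~(\ref{bare}) gives
\begin{align}
\hat A_{\Sigma+}&=-2\sum_{n\ge0}a^nF_nV(n\ep,0),\qquad
\hat A_{+\Sigma}=-c\,\xi\sum_{n\ge0}a^n\bar F_nV(0,n\ep),\label{off}\\
\hat A_{++}&=1+\xi\sum_{n,n'\ge0}a^{n+n'}F_n\bar F_{n'}V(n\ep,n'\ep)+\sum_{M\ge1}a^M\,r\,\tilde\Pi(M\ep)\,t_M ,
\label{diag}
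\end{align}
and $\hat A_{\Sigma\Sigma}=1+2c\Pi(0)$. The explicit $\Pi(l)$ of eq.~(\ref{bare}) enters $\hat A_{++}$ with weight $2-2c=1+\xi$. The part $\xi$ supplies the terms with $n'=0$, and the part 1 contributes $\phi_{M-1}$ to $t_M$.

The rest of $t_M$ comes from the first line of eq.~(\ref{kernel}). Put $s=M\ep$. Integration over the overall scale produces $r\tilde\Pi(s)$ and replaces each $\Pi(l)$ by $(l^2)^{-s}$. Then eq.~(\ref{I}) gives
\be
t_M=\phi_{M-1}+\sum_{n=1}^{M-1}\phi_{n-1}\bar\phi_{M-1-n}\left[K(n\ep)+\chi_\ep(n\ep-s)-\chi_\ep(n\ep)\right],
\ee
where
\be
K(\gamma)=I(\gamma-\ep,-s)-I(-s,0)+\tfrac12I(0,0).
\ee
The terms in $\chi_\ep$ telescope, and their effect is to replace $\phi_{M-1}$ by $\bar\phi_{M-1}$. Also $K$ has residue $r$ at $\gamma=0$. (For $M=1$, $K$ is defined by the limit $s\to\ep$.) Every term of order $a^M$ in eq.~(\ref{diag}) is therefore a residue, at one of the points $\gamma=0,\ep,\dots,M\ep$, of a single function:
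\be
\hat A_{++}=1+\xi\Pi(0)+\sum_{M\ge1}a^M\oint\frac{d\gamma}{2\pi i}
\left[\tilde\Pi(s)K(\gamma)-\xi r\,\tilde U(\gamma,s-\gamma)\right]\prod_{j=1}^{M-1}\chi_\ep(\gamma-j\ep).
\label{contour}
\ee
The separate residues have poles $1/\ep^{M+1}$. But if we put $\gamma=u+s/2$ and integrate round $|u|=\frac14$, the integrand has at most a double pole in $\ep$. We may then expand under the integral for general $M$.

\subsection*{The diagonal element}

The renormalised matrix is $A=Z^{(n_f+1)}\hat A\,[Z^{(n_f)}]^{-1}$. Let $\delta Z$ and $\hat\gamma$ denote the changes in $Z$ and $\gamma$ when one flavour is added at fixed coupling. The extra flavour adds $\tau/3$ to $d\ln\alpha_s/d\ln\mu^2$, so
\be
\frac{\delta Z_{++}}{Z_0}=\frac1\ep\int_0^{\alpha_s}\frac{d\alpha_s}{\alpha_s}\left[\hat\gamma_{++}-\frac{\tau\gamma_s}{3\ep}\right],
\ee
which consists of poles only. The two couplings are related by
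\be
\frac{\alpha_s^{(n_f)}}{\alpha_s^{(n_f+1)}}=1+\Pi(0)-\frac\tau{3\ep}=1+\frac{\zeta_2}6\tau\ep+{\cal O}(\ep^2),
\ee
and this leaves a finite term in the ratio of the two factors $Z_0$. Hence
\be
A_{++}=\left[\hat A_{++}\right]_{\ep^0}-\tfrac16\zeta_2\tau\gamma_s .
\label{ren}
\ee

To find the $\ep^0$ term, put $\eta=\ep-s$ and $b(u)=\zeta_2-\pi^2/(2\sin^2\pi u)$. Expanding the logarithms of the Gamma functions in eq.~(\ref{I}) gives
\be
\frac Kr=\chi+\ep b+\frac\eta2\chi^2+\frac{3\ep^2+\eta^2}{24}\chi''+\ep\eta\,b\chi+\frac{\eta^2}6\chi^3
+\zeta_3\left(\ep^2-\ep\eta-\frac83\eta^2\right)+{\cal O}(\ep^3),
\ee
with all functions evaluated at $u$. The same formula with $\eta=\ep$ gives $\chi_\ep(u)/r$. The product in eq.~(\ref{contour}) is
\be
\chi_\ep(u)^{M-1}\left[1+\frac{\ep^2}{24}M(M-1)(M-2)(\ln\chi)''+{\cal O}(\ep^3)\right].
\ee
We multiply these and use $(M-1)\oint\chi^{M-2}\chi'^2=-\oint\chi^{M-1}\chi''$. This gives
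\be
\oint\frac{d\gamma}{2\pi i}K\prod_j\chi_\ep=r^M\Res_{u=0}\,\chi^{M-1}\left[\chi+\ep Mb+\ep^2MX_M\right]+{\cal O}(\ep^3),
\label{Kint}
\ee
where
\be
X_M=\frac{M^2-M+2}{24}\chi''+(M-1)\left(\frac{\chi^3}{24}+\frac{b^2}{2\chi}\right)+\frac{11-8M}3\zeta_3 .
\ee
The remaining factor is
\be
r^M\tilde\Pi(s)=\frac\tau{3M(M+1)\ep^2}\left[1+\frac53s+\frac{28}9s^2+\frac{M+1}2\zeta_2\ep^2+{\cal O}(\ep^3)\right].
\ee
Lagrange inversion gives $\gamma_s=\sum_M(a^M/M)\Res\chi^M$. The explicit $\zeta_2$ here therefore sums to $\zeta_2\tau\gamma_s/6$ and cancels the last term of eq.~(\ref{ren}).

The term proportional to $\xi$ has only a single pole. With $w=2+3u(1-u)$,
\be
-r\,\tilde U(\gamma,s-\gamma)=\frac{\tau\,h(u)}{2(M+1)\ep}\left[1+s\,\omega(u)+\ep\,\frac{u(1-u)}w+{\cal O}(\ep^2)\right],
\ee
where
\be
\begin{aligned}
h&=\frac{\pi^2\cos\pi u}{\sin^2\pi u}\,\frac w{(1-4u^2)(3-2u)},\\
\omega&=\psi(2+2u)+\psi(2-2u)-\frac{\psi(1+u)+\psi(1-u)}2-\psi(1)+\frac1{3-2u}-\frac7{2w}.
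\end{aligned}
\ee
Finally, $\Pi(0)$ has no $\ep^0$ term. Collecting everything,
\be
\boxed{\;\begin{aligned}
A_{++}=1+\tau\sum_{M\ge1}\frac{a^M}{M+1}&\Res_{u=0}\,\chi^{M-1}\bigg\{\frac{28M}{27}\chi+\frac{5M}9b+\frac{X_M}3\\
&+\frac{\xi h}2\left[M\omega+\frac{u(1-u)}w+(M-1)\left(\frac\chi2+\frac b\chi\right)\right]\bigg\}.
\end{aligned}\;}
\label{App}
\ee

\subsection*{The off-diagonal elements}

Let $F=\sum a^nF_n$, $\bar F=\sum a^n\bar F_n$ and $x_\ep(\gamma)=\gamma\chi_\ep(\gamma)$, which is regular at the origin. The definitions imply
\be
\ep\theta F=a\,x_\ep(\ep\theta)F,\qquad -\ep\theta\bar F=a\,x_\ep(-\ep\theta)\bar F .
\ee
So $y_+=\ep\theta\ln F$ and $y_-=-\ep\theta\ln\bar F$ obey $y_\pm=a\,x_\ep(y_\pm\pm\ep\theta)\cdot1$. Iteration in $a$ shows that both are regular in $\ep$ and tend to $\gamma_s$. Consequently $F/Z_0$ and $\bar FZ_0$ have finite limits $R$ and $\bar R$. For any regular function $f$,
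\be
Z_0^{-1}\sum_na^nF_nf(n\ep)\to R\,f(\gamma_s),\qquad
Z_0\sum_na^n\bar F_nf(n\ep)\to\bar R\,f(-\gamma_s).
\label{limits}
\ee
Since $F$ is the integrated gluon Green function, $R$ is the normalisation factor of ref.~\cite{ch},
\be
R=\left[\frac{\Gamma(1-\gamma_s)\chi(\gamma_s)}{-\gamma_s\chi'(\gamma_s)\Gamma(1+\gamma_s)}\right]^{1/2}
\exp\left[\gamma_s\psi(1)+\int_0^{\gamma_s}du\,\frac{\psi'(1)-\psi'(1-u)}{\chi(u)}\right],
\ee
which begins $1+\frac83\zeta_3a^3-\frac34\zeta_4a^4$. To find $\bar R$, put $V=1$ in the double sum of eq.~(\ref{diag}) and in its contour form. At $\ep=0$ this gives
\be
R\bar R=1+\oint\frac{d\gamma}{2\pi i}\,\frac a{\gamma^2[1-a\chi(\gamma)]}=-\frac1{\gamma_s^2\chi'(\gamma_s)} .
\ee

To first order in $\tau$, the off-diagonal elements satisfy
\be
Z_0A_{\Sigma+}=\hat A_{\Sigma+}+\delta Z_{\Sigma+},\qquad
Z_0^{-1}A_{+\Sigma}=\hat A_{+\Sigma}+Z_0^{-1}\delta Z_{+\Sigma}.
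\ee
Apply $\ep\theta$ to both equations. On the left it gives factors $\pm\gamma_s+{\cal O}(\ep)$, because $A$ is finite. The counterterms become $\hat\gamma_{qg}Z_0$ and $\hat\gamma_{+\Sigma}/Z_0$, where $\hat\gamma_{+\Sigma}$ is the coefficient of $n_f$ in the last term of eq.~(\ref{gq}). The $n$th term of each sum in eq.~(\ref{off}) acquires a factor $(n+1)\ep$. This removes the pole of $V$, so eq.~(\ref{limits}) applies. With $G(\gamma)=\Gamma(1+\gamma)^3\Gamma(1-\gamma)/\Gamma(1+2\gamma)$ we obtain
\begin{align}
A_{Qg}=A_{\Sigma+}&=\frac1{\gamma_s}\left[\hat\gamma_{qg}-\frac{2\tau(1-\gamma_s)}{(1-2\gamma_s)(3-2\gamma_s)}\,G(-\gamma_s)R\right],\label{AQg}\\
A_{+\Sigma}&=\frac{c\,\xi\tau}6\left[\frac{2+5\gamma_s}{\gamma_s(1+2\gamma_s)}\,G(\gamma_s)\bar R-\frac{3-e^{-S}}a\right].\label{ApS}
\end{align}
We also have $A_{\Sigma\Sigma}=1$, that is $A_{Qq}=cA_{Qg}$. The heavy quark entries are the ones already resummed in refs.~\cite{wt,hell}, written here in the $\msb$ scheme. The new gluonic entries follow from eq.~(\ref{basis}):
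\be
\boxed{\;A_{gg}=A_{++}-c\,A_{Qg},\qquad A_{gq}=c\,(A_{gg}-1)+A_{+\Sigma}.\;}
\label{final}
\ee

\section*{Comparison with fixed order}

No fixed-order result beyond one loop has been used to adjust these formulae, so the existing calculations test them.

\subsection*{Splitting functions}

Write $P=\sum_k(\alpha_s/4\pi)^{k+1}P^{(k)}$ and take $T_F=\frac12$. According to eq.~(\ref{gq}), the leading small $x$ terms of $d_k=x(P_{gq}^{(k)}-cP_{gg}^{(k)})$ are
\be
\begin{aligned}
d_1&=4C_FC_A+\tfrac43\xi n_fC_F,\\
d_2&=\tfrac83\xi n_fC_FC_A\ln x,\\
d_3&=C_FC_A^2\left[\tfrac{128}3\zeta_3C_A+\xi n_f\left(\tfrac{16}9+\tfrac{128}3\zeta_3\right)\right]\ln^2x,\\
d_4&=-C_FC_A^3\left[\tfrac{320}3\zeta_3C_A+\xi n_f\left(\tfrac{320}9\zeta_3-\tfrac{16}{27}\right)\right]\ln^3x .
\end{aligned}
\ee
The first two lines agree with the two- and three-loop splitting functions \cite{vmv}. The third agrees term by term with the four-loop result, eq.~(19) of ref.~\cite{four}. The fourth is a five-loop prediction. We also see why the leading colour violation is absent at three loops and returns at four: $\gamma_s/a$ and $S/a$ first differ from 1 at order $a^3$.

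\subsection*{Matching functions}

Through four loops, eqs.~(\ref{App}), (\ref{AQg}) and (\ref{ApS}) give
\be
\begin{aligned}
\frac{A_{++}-1}\tau={}&\left(\tfrac{14}{27}+\tfrac{83}{108}\xi\right)a
+\xi\left(\tfrac{359}{162}-\tfrac7{54}\zeta_2-\tfrac43\zeta_3\right)a^2\\
&+\left[\tfrac14\zeta_4-\tfrac56\zeta_3+\xi\left(\tfrac{2771}{324}-\tfrac{77}{72}\zeta_2-\tfrac{179}{72}\zeta_3-\tfrac12\zeta_4\right)\right]a^3,\\
\frac{A_{Qg}}\tau={}&-\tfrac{28}{27}a-\left(\tfrac{820}{243}-\tfrac89\zeta_3\right)a^2
-\left(\tfrac{5612}{729}+\tfrac5{27}\zeta_3-\tfrac52\zeta_4\right)a^3,\\
\frac{A_{+\Sigma}}{c\,\xi\tau}={}&-\tfrac14a+\left(\tfrac{23}{36}+\tfrac49\zeta_3\right)a^2
-\left(\tfrac{191}{144}-\tfrac{17}{36}\zeta_3+\tfrac34\zeta_4\right)a^3 .
\end{aligned}
\ee
In units of $(\alpha_s/4\pi)^2T_F/N$, the two-loop terms of $A_{gg}$ and $A_{gq}$ are $\frac{556}{27}C_A-8C_F$ and $\frac{448}{27}C_F$. These agree with refs.~\cite{bmsn,bbk}.

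At three loops the literature quotes the $\ep^0$ terms $a^{(3)}_{ij}$ of the bare matrix elements. In units of $(\alpha_s/4\pi)^3T_F/N^2$, eqs.~(\ref{off}) and (\ref{diag}) give
\be
\begin{aligned}
a^{(3)}_{gg}&=C_A^2\left[Y-\xi\left(\tfrac{7520}{243}+\tfrac{704}{27}\zeta_2+\tfrac{544}9\zeta_3\right)\right],\\
a^{(3)}_{gq}&=C_FC_A\left[Y+\xi\left(\tfrac{8896}{243}-\tfrac{560}{27}\zeta_2-\tfrac{320}9\zeta_3\right)\right],
\end{aligned}
\label{a3}
\ee
where $Y=\frac{41984}{243}+\frac{160}9\zeta_2-\frac{224}9\zeta_3$. The first line reproduces the $\ln x/x$ term of ref.~\cite{agg}.

The second line differs from the limit printed in eq.~(4.26) of the arXiv version of ref.~\cite{agq}, and the difference can be traced. In the all-moment result of that paper, alternating harmonic sums enter the double pole as
\[
C_F\left(C_F-\tfrac12C_A\right)\left[\tfrac{704}{27}S_{-2}+\tfrac{128}3\left(S_{-1,2}-S_{-1,-2}-\tfrac23S_{-3}\right)\right].
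\]
These sums must be continued from even moments. Relative to their values at the odd integer 1, the continuation adds $2-\zeta_2$ to $S_{-2}$ and $\frac23+\zeta_2-\zeta_3$ to the inner bracket. Adding these shifts to the printed limit gives exactly eq.~(\ref{a3}).

For three colours the new matching functions are
\be
\begin{aligned}
A_{gg}&=1+\tau\,(1.065\,a+1.069\,a^2+1.949\,a^3+\dots),\\
A_{gq}&=\tau\,(0.461\,a+0.533\,a^2+0.789\,a^3+\dots).
\end{aligned}
\ee
The last terms shown are four-loop predictions. In $x$ space, $a^M$ stands for
$(C_A\alpha_s/\pi)^M\ln^{M-1}(1/x)/[(M-1)!\,x]$.

Every entry of the singlet evolution and matching matrices is now known through NLL in the $\msb$ scheme. These are strict logarithmic series, and the lower logarithms are known to be numerically important at HERA \cite{agq,agg}. Before use in a global analysis they should be matched to fixed order and supplemented by the running coupling resummation already applied to the other entries \cite{hell,bfs}. I have not attempted that here.

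\end{document}
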